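\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\chr}{\operatorname{char}}
\renewcommand{\L}{\Lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\bfD}{\mathbf D}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\rrad}{\mathfrak r}
\newcommand{\kos}{/\!\!/}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
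\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{assumption}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\begin{document}

\title{Support varieties -- realization by small objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the size of an object with a prescribed support variety in terms of the degree $\delta$ of that variety. Over a finite dimensional algebra with finitely generated cohomology, a variety of complexity $c$ is realized by a module of dimension $O(\delta^c)$, and for $c\leqslant2$ the least dimension has order exactly $\delta$. For a section by a hypersurface of degree $d$, dimension $O(d^{\lceil c/2\rceil})$ suffices, and this is optimal for every even $c$.
\end{abstract}

\maketitle
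\tableofcontents

\section*{Introduction}

The aim of this paper is to find out how large an object must be in order to have a given support variety. The realization theorem of Buan, Krause, Snashall and Solberg \cite[Theorem 3.8]{BKSS} says that each closed homogeneous subset of the variety of an object $a$ is the variety of some object $b$. We show that $b$ can be assembled from few copies of $a$, with all shifts taken from a fixed finite range.

The results are easiest to describe for modules. Let $\L$ be a finite dimensional algebra over an algebraically closed field which satisfies the finite generation condition \textbf{Fg}, and let $X$ be the projective support variety of the sum of its simple modules. For a closed subset $W\subseteq X$ of pure dimension $c-1$ and degree $\delta$, let $m_\L(W)$ be the least dimension of a module with variety $W$. The Koszul objects used in \cite{BKSS} involve syzygies of index about $\delta$. They give $m_\L(W)=O(\delta^{\dim X})$, however small $c$ is. We prove the following in Theorem~\ref{thm:algebras}.
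\begin{enumerate}[\rm(i)]
\item Always $m_\L(W)=O(\delta^c)$, so the exponent does not depend on the algebra. It drops to $c-1$ if $c=3$, or if $c\geqslant3$ and the characteristic is zero.
\item If $c\leqslant2$, then $m_\L(W)$ lies between two positive constant multiples of $\delta$.
\item If $W$ is cut out of a fixed irreducible $Y\subseteq X$ of dimension $c$ by one equation of degree $d$, then $m_\L(W)=O(d^{\lceil c/2\rceil})$. For a general equation, $m_\L(W)$ is at least a positive constant multiple of $d^{c/2}$.
\end{enumerate}
For example, let $G$ be a finite group of odd $p$-rank $s$ and let $\zeta$ be a non-nilpotent cohomology class of degree $d$. Carlson's module $L_\zeta$ has dimension of order $d^{s-1}$. By (iii) the same variety is afforded by a module of dimension $O(d^{(s-1)/2})$, and this exponent cannot be lowered.

Realization was first proved for finite groups by Carlson \cite{Ca1} in 1984. Later versions cover finite dimensional algebras \cite{EHSST}, complete intersections and other rings \cite{AI,Bergh}, and finite tensor categories \cite{BPW}. The question of size also goes back to Carlson, who showed in \cite{Ca2} that for an elementary abelian $p$-group of rank $s$ one needs dimension at least $\delta p^{s-c}$. Lim and Wang \cite{LW} study the least dimension for these groups, and treat linear subspaces, groups of rank two and a hypersurface arising from the symmetric groups. We know of no earlier general upper bound besides the one implicit in the Koszul construction. Our results show that, up to a constant, Carlson's inequality can be reversed for all varieties precisely when $s\leqslant3$.

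Several ideas are borrowed from elsewhere. Complexes of line bundles on projective space are turned into modules by Benson and Pevtsova in \cite{BP}. The complexes we need are substitutes for the Ulrich sheaves of Eisenbud, Schreyer and Weyman \cite{ESW}, which exist on curves but not on all varieties \cite{An}. The vector bundles behind (iii) come from the work of Eisenbud and Schreyer \cite{ES}. The result closest to (iii) is due to Boralevi, van Doornmalen, Draisma, Hochstenbach and Plestenjak \cite{BDDHP}. By dividing the variables into two halves they write a polynomial of degree $d$ in $c\geqslant2$ variables as a determinant of affine linear forms of size $O(d^{c/2})$, and they show that this order is optimal. After homogenization such a determinant vanishes on the hyperplane at infinity as well, so it does not define the required variety.

There are two limitations. We work over a field and add to the axioms of \cite{BKSS} a lifting condition, which we verify for derived categories of algebras. Also, the optimal exponent is not found in all cases. For hypersurface sections with $c\geqslant3$ odd it lies between $c/2$ and $(c+1)/2$, and for arbitrary varieties with $c\geqslant3$ it lies between $c/2$ and the exponent in (i).

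The paper is arranged as follows. In \S\S\ref{sec:1}--\ref{sec:2} the problem is translated into one about complexes of sheaves. These complexes are constructed in \S\S\ref{sec:3}--\ref{sec:5}, leading to the general result, Theorem~\ref{thm:main}. Algebras and groups are treated in \S\S\ref{sec:6}--\ref{sec:7}, together with the lower bounds.

\section{Support varieties and lengths}\label{sec:1}

In this section we fix the setting and say what is meant by the size of an object.

Let $k$ be an algebraically closed field. Let $H=\bigoplus_{i\geqslant0}H^i$ be a finitely generated graded-commutative $k$-algebra such that $H^0$ is local and finite dimensional, and let $\frakm$ be its homogeneous maximal ideal. Choose an even integer $e>0$ such that $H^{ie}$ is spanned by products of $i$ elements of $H^e$ for all $i\geqslant1$. Choose also $r+1\geqslant2$ elements spanning $H^e$. They define a finite ring homomorphism
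\[S=k[x_0,\ldots,x_r]\to H.\]
We give $S$ the standard grading, so that $S_i$ maps onto $H^{ie}$ for $i\geqslant1$. This identifies $\Proj H$ with a closed subset of $\PP=\Proj S=\PP^r$. The common zero set in $\PP$ of forms $f_1,\ldots,f_t$ is written $Z(f_1,\ldots,f_t)$.

A non-empty closed subset $W\subseteq\PP$ has \emph{type $(c,\delta)$} if all its irreducible components have dimension $c-1$ and the sum of their degrees is $\delta$. We call $c$ the \emph{complexity} of $W$. Another choice of $e$ changes $\delta$ by a factor depending only on $c$.

Let $\K$ be the homotopy category of bounded complexes of finitely generated graded free $S$-modules. We write $F(j)$ for the twists of a complex $F$.

\begin{assumption}\label{ass}
We are given a category $\A$ and an object $a$ in $\A$ such that the following holds.
\begin{enumerate}[(1)]
\item $\A=(\A,\Sigma)$ is a small $k$-linear triangulated category, with a homomorphism of graded $k$-algebras from $H$ to the graded centre of $\A$.
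\item For all objects $b$ and $b'$, the $H$-module $\Hom^*_\A(b,b')=\bigoplus_i\Hom_\A(b,\Sigma^ib')$ is finitely generated.
\item There are a $k$-linear exact functor $\Phi\colon\K\to\A$, an isomorphism $\Phi(S)\simeq a$, and an isomorphism of exact functors $\theta\colon\Phi(-(1))\to\Sigma^e\Phi(-)$. For each $x\in S_1$, viewed as a map $S\to S(1)$, the morphism $\theta_S\circ\Phi(x)$ corresponds to $x\cdot1_a$.
\end{enumerate}
\end{assumption}

Conditions (1) and (2) follow from the $k$-linear form of \cite[Assumption 3.1]{BKSS}. Condition (3) is the lifting condition; it is checked in Proposition~\ref{prop:lift}.

The support variety $V(b)$ is the support of $\Hom_\A^*(b,b)$ in the homogeneous spectrum of $H$. By \cite[Propositions 3.4 and 3.5]{BKSS} it is the union of the supports of the modules $\Hom^*_\A(y,b)$ for $y$ in $\A$, and the objects with variety in a given subset form a thick subcategory. Put
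\[V_+(b)=V(b)\setminus\{\frakm\}\subseteq\PP.\]
Nothing is lost in this way, since $\frakm\in V(b)$ whenever $b\neq0$.

\begin{defin}
Put $w=2r+1+re$. The \emph{length} $\ell_a(b)$ of an object $b$ is the least $N$ for which there are morphisms
\[0=b_0\to b_1\to\cdots\to b_N\simeq b,\]
each having a cone of the form $\Sigma^ja$ with $|j|\leqslant w$. It is $\infty$ if there is no such $N$. For a closed subset $W\subseteq V_+(a)$ let
\[\ell_a(W)=\inf\{\ell_a(b)\mid V_+(b)=W\}.\]
\end{defin}

The bound on the shifts is what makes the length control the dimension of a module, see Lemma~\ref{lem:module}.

\section{Complexes of sheaves}\label{sec:2}

Here we bound $\ell_a(W)$ by an invariant which depends only on the subset $W$ of $\PP$. Assumption~\ref{ass} is in force. For $F$ in $\K$ let $\widetilde F$ be the associated complex of sheaves on $\PP$. The support of a complex is the support of its cohomology.

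\begin{prop}\label{prop:support}
For each $F$ in $\K$ we have $V_+(\Phi F)=V_+(a)\cap\Supp\widetilde F$.
\end{prop}
\begin{proof}
Let $g\in S_d$ with $d\geqslant1$, and let $F\kos g$ be the cone of $g\colon F\to F(d)$. We first show that
\begin{equation}\label{eq:cone}
V_+(\Phi(F\kos g))=V_+(\Phi F)\cap Z(g).
\end{equation}
Composing $\Phi(g)$ with the $d$-th iterate of $\theta$ gives a natural transformation $\varphi^g\colon\Phi\to\Sigma^{de}\Phi$ which commutes with the suspension. By naturality of $\theta$, the map $g\mapsto\varphi^g$ is multiplicative, and $\theta_F$ identifies $\varphi^g_{F(1)}$ with $\Sigma^e\varphi^g_F$. Hence (3) implies that the natural transformation $\psi=\varphi^g-g\cdot1$ vanishes on all twists and shifts of $S$.

Suppose that $F'\xrightarrow{u}F\xrightarrow{v}F''\to$ is a triangle and that $\psi^n$ vanishes on $F'$ and $F''$. Then $\psi^n_F\circ\Phi(u)=0$, so $\psi_F^n$ factors through $\Phi(v)$. Also $\psi_F^n$ followed by the appropriate shift of $\Phi(v)$ is zero. Therefore $\psi_F^{2n}=0$. It follows that $\psi_F$ is nilpotent in $\Hom_\A^*(\Phi F,\Phi F)$ for every $F$.

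Take $y$ in $\A$ and $\frakp$ in $\Proj H$, and put $M=\Hom^*_\A(y,\Phi F)_\frakp$. The module $\Hom_\A^*(y,\Phi(F\kos g))_\frakp$ vanishes if and only if $\varphi^g_F$ acts bijectively on $M$. The actions of $\varphi_F^g$ and $g$ commute and differ by a nilpotent map, so this holds if and only if $g$ acts bijectively. By Nakayama's Lemma the latter means that $g\notin\frakp$ or $M=0$. Letting $y$ vary we obtain \eqref{eq:cone}.

By induction, the proposition holds for every Koszul complex on forms of positive degree. Now let $F\neq0$ be arbitrary, and let $K$ be such a Koszul complex with the same support as $F$ in the homogeneous spectrum of $S$. The graded Hopkins--Neeman theorem \cite{DS} says that two objects of $\K$ with equal support generate the same thick subcategory closed under twists. For any subset $Z$ of $\PP$, the complexes $F'$ with $V_+(\Phi F')\subseteq Z$ form a thick subcategory closed under twists. Hence $V_+(\Phi F)=V_+(\Phi K)$.
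\end{proof}

For a bounded complex $\F$ of coherent sheaves, write $h^*(\F)$ for the total dimension of its hypercohomology.

\begin{defin}
A bounded complex $\F$ of coherent sheaves on $\PP$ is \emph{admissible} if its cohomology sheaves lie in degrees $-r-1,\ldots,0$. Its \emph{size} is
\[\|\F\|=\sum_{j=0}^rh^*(\F(j)).\]
For a closed subset $W\subseteq\PP$ let $\sigma(W)$ be the least size of an admissible complex with support $W$.
\end{defin}

Taking direct sums shows that
\begin{equation}\label{eq:sum}
\sigma(W\cup W')\leqslant\sigma(W)+\sigma(W').
\end{equation}

\begin{prop}\label{prop:transfer}
For each closed subset $W\subseteq V_+(a)$ we have $\ell_a(W)\leqslant2^{r+1}\sigma(W)$.
\end{prop}
\begin{proof}
Let $\F$ be admissible with support $W$. By Beilinson's theorem \cite{Be}, $\F$ is isomorphic in the derived category to $\widetilde F$, where $F$ is a bounded complex of finite sums of the modules $S(-j)$ with $0\leqslant j\leqslant r$. After removing contractible summands, no entry of a differential of $F$ is a non-zero scalar. By Proposition~\ref{prop:support} we have $V_+(\Phi F)=W$.

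For $0\leqslant i,j\leqslant r$ the sheaf $\Omega^j(j-i)$ has no cohomology unless $i=j$, and then its cohomology is $k$ in degree $j$. So the multiplicity of $S(-j)$ in $F^n$ is
\[\dim\mathbb H^{n+j}(\PP,\F\otimes\Omega^j(j)).\]
In particular $F^n=0$ unless $-2r-1\leqslant n\leqslant r$. The exact sequence
\[0\to\Omega^j(j)\to{\textstyle\bigwedge^j}S_1\otimes\OO\to{\textstyle\bigwedge^{j-1}}S_1\otimes\OO(1)\to\cdots\to\OO(j)\to0\]
shows that the total rank of $F$ is at most
\[\sum_{j=0}^r\sum_{l=0}^j\binom{r+1}{j-l}h^*(\F(l))\leqslant2^{r+1}\|\F\|.\]
Filter $F$ by subcomplexes, adding one free summand at a time from the highest cohomological degree downwards. The functor $\Phi$ takes a factor $S(-j)$ placed in degree $n$ to $\Sigma^{-n-je}a$, and $|n+je|\leqslant w$. Thus $\ell_a(\Phi F)$ is at most the total rank of $F$.
\end{proof}

\section{Koszul complexes on general forms}\label{sec:3}

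The terms of a Koszul complex on forms of degree $D$ have size of order $D^r$. We show in this section that most of this cancels when the forms are general members of a linear system of small codimension. The reduction to monomials is modelled on Lech's inequality \cite{Le}, and the exact subcomplex used in the proof is a toric version of the Skoda complex \cite[\S9.6]{La}.

For $g=(g_0,\ldots,g_r)$ in $(S_D)^{r+1}$ let $K(g)$ be the Koszul complex, with the term $\bigwedge^ik^{r+1}\otimes S(-iD)$ in cohomological degree $-i$. Put
\[\F_g=\widetilde{K(g)}((r+1)D).\]
This is an admissible complex with support $Z(g_0,\ldots,g_r)$.

\begin{lem}\label{lem:koszul}
Let $U$ be a non-zero subspace of $S_D$ of codimension $\kappa$. Then for all $g$ in a dense open subset of $U^{r+1}$ we have
\[\|\F_g\|\leqslant(r+1)\,2^{r+1}(4r+1)^{r+1}\kappa.\]
\end{lem}
\begin{proof}
For $l\geqslant0$ the terms of $\F_g(l)$ have no higher cohomology. Hence $h^*(\F_g(l))$ is the total dimension of the cohomology of the complex of vector spaces $K(g)_{(r+1)D+l}$. The tuples $g$ satisfying the stated inequality therefore form an open subset $O$ of $(S_D)^{r+1}$, which is stable under the diagonal torus acting on $S$. We must show that $O$ meets $U^{r+1}$.

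The initial space $U_0$ of $U$ for a monomial order is a limit in the Grassmannian of torus translates of $U$. So $U_0^{r+1}$ lies in the closure of the union of the translates of $U^{r+1}$, and it suffices to show that $O$ meets $U_0^{r+1}$. Thus we may assume that $U$ is spanned by monomials $x^\alpha$ with $\alpha$ in a set $A$.

Let $\Delta\subseteq\mathbb R^{r+1}$ be the convex hull of the standard basis vectors, so that the monomials of degree $d$ correspond to the lattice points of $d\Delta$. Let $\Pi\subseteq D\Delta$ be the convex hull of $A$, and let $T$ be the projective toric variety of the $r$-dimensional polytope $\Pi+\Delta$. The polytopes $\Pi$ and $\Delta$ define globally generated line bundles $L_\Pi$ and $L_\Delta$ on $T$. For $n,l\geqslant0$ the space of sections of $L_\Pi^n\otimes L_\Delta^l$ is the subspace
\[U_{n,l}\subseteq S_{nD+l}\]
spanned by the monomials with exponent in $n\Pi+l\Delta$. Globally generated line bundles on a complete toric variety have no higher cohomology, in any characteristic. For these facts see \cite[\S\S6--7]{Da}.

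The space $U$ generates $L_\Pi$, because $A$ contains the vertices of $\Pi$. So we can choose $g_0,\ldots,g_r$ in $U$ without common zeros on $T$. Their Koszul complex on $T$, twisted by $L_\Pi^{r+1}\otimes L_\Delta^l$, is a bounded exact complex of sheaves without higher cohomology. Its global sections form an exact subcomplex of $K(g)_{(r+1)D+l}$ with terms $\bigwedge^ik^{r+1}\otimes U_{r+1-i,l}$. The cohomology of $K(g)_{(r+1)D+l}$ is that of the quotient complex. It is therefore enough to prove that
\begin{equation}\label{eq:count}
\dim S_{nD+l}/U_{n,l}\leqslant(4r+1)^{r+1}\kappa\qquad\text{for }0\leqslant n\leqslant r+1,\ 0\leqslant l\leqslant r.
\end{equation}

For $n=0$ the left hand side is zero. Let $n\geqslant1$ and let $x^\beta$ have degree $nD+l$. List the factors of $x^\beta$ in order of increasing index, put the last $l$ aside, and deal the others cyclically into $n$ piles. This gives
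\[\beta=\alpha_1+\cdots+\alpha_n+\gamma,\qquad|\alpha_i|=D,\quad|\gamma|=l,\]
where each coordinate of $\alpha_i$ differs from that of $(\beta-\gamma)/n$ by less than $1$. So each coordinate of $\beta-n\alpha_i$ has absolute value at most $n-1+l\leqslant2r$. If $x^\beta$ is not in $U_{n,l}$, then some $\alpha_i$ is one of the $\kappa$ exponents of degree $D$ outside $A$. Each of these exponents arises from at most $(4r+1)^{r+1}$ vectors $\beta$. This proves \eqref{eq:count}.
\end{proof}

\begin{prop}\label{prop:general}
There is a constant $C$, depending only on $r$, such that $\sigma(W)\leqslant C\delta^c$ for every $W\subseteq\PP$ of type $(c,\delta)$.
\end{prop}
\begin{proof}
By \eqref{eq:sum} we may assume that $W$ is irreducible. If $W=\PP$ we use the sheaf $\OO$, so let $W\neq\PP$. Let $U\subseteq S_\delta$ be the space of forms vanishing on $W$.

The zero set of $U$ is $W$. Indeed, for a point outside $W$, a general linear projection to $\PP^c$ maps $W$ onto a hypersurface of degree at most $\delta$ which misses the image of that point. Each general member of $U$ lowers the dimension of the common zero set outside $W$, so $r+1$ general members of $U$ have zero set $W$.

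Let $\kappa$ be the codimension of $U$. The image of $W$ under the $\delta$-th Veronese embedding spans a $\PP^{\kappa-1}$ and has degree $\delta\cdot\delta^{c-1}$. The degree of an irreducible variety exceeds its codimension in its span, and hence $\kappa\leqslant\delta^c+c-1$. Now apply Lemma~\ref{lem:koszul} with $D=\delta$.
\end{proof}

\section{Sheaves without higher cohomology}\label{sec:4}

When a vanishing theorem is available, a further factor $\delta$ can be saved. The reason is that global sections can be cancelled against points of $W$ without changing the support. For curves this is the familiar construction of Ulrich line bundles, compare \cite[\S4]{ESW}.

\begin{lem}\label{lem:points}
Let $W\subseteq\PP$ be an irreducible variety of positive dimension. Let $\G$ be a non-zero torsion free coherent sheaf on $W$ with $H^i(\G(j))=0$ for all $i>0$ and $j\geqslant0$. Then
\[\sigma(W)\leqslant r\bigl(h^0(\G(r))-h^0(\G)\bigr).\]
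\end{lem}
\begin{proof}
A non-zero section of $\G$ has non-zero value at all points of a dense open subset of $W$. Imposing one linear condition at a time, each at a new point, we find a finite reduced set $Z\subseteq W$ and an epimorphism $\G\to\OO_Z$ which is bijective on global sections. Its kernel $\F$ has support $W$.

Choose a linear form which is non-zero on $W$ and vanishes at no point of $Z$. Multiplying by its powers shows that $h^0(\G(j))$ increases weakly with $j$, and that $H^0(\G(j))\to H^0(\OO_Z(j))$ is onto for $j\geqslant0$. So $h^*(\F(j))=h^0(\G(j))-h^0(\G)$ for $j\geqslant0$, and the bound follows.
\end{proof}

\begin{prop}\label{prop:better}
There is a constant $C$, depending only on $r$, such that the following holds for every $W\subseteq\PP$ of type $(c,\delta)$.
\begin{enumerate}[\rm(a)]
\item If $c\leqslant2$, then $\sigma(W)\leqslant C\delta$.
\item If $c=3$, then $\sigma(W)\leqslant C\delta^2$.
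\item If $c\geqslant3$ and $\chr k=0$, then $\sigma(W)\leqslant C\delta^{c-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Again we may assume that $W$ is irreducible. We give it the reduced structure.

(a) The structure sheaf of a point has size $r+1$. If $W$ is a curve, let $\G$ be the direct image of a line bundle of large degree on the normalization. By Riemann--Roch $h^0(\G(r))-h^0(\G)=r\delta$, and Lemma~\ref{lem:points} applies.

(b) By Bertini's theorem a general hyperplane section $B$ of $W$ is an integral curve of degree $\delta$. The ideal sheaf of such a curve is $\delta$-regular in any characteristic \cite{GLP}. So for $j\geqslant\delta$ the map $S_j\to H^0(\OO_B(j))$ is onto and $H^1(\OO_B(j))=0$. From
\[0\to\OO_W(j-1)\to\OO_W(j)\to\OO_B(j)\to0\]
we get $H^i(\OO_W(j-1))\simeq H^i(\OO_W(j))$ for $i>0$ and $j\geqslant\delta$. By Serre vanishing these groups are zero. In the same range
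\[h^0(\OO_W(j))-h^0(\OO_W(j-1))=h^0(\OO_B(j))\leqslant\delta j+1.\]
Apply Lemma~\ref{lem:points} to $\G=\OO_W(\delta)$.

(c) Put $m=c-1$. Let $\nu\colon W_m\to W$ be a projective resolution of singularities, let $\omega$ be the canonical bundle of $W_m$, and put $L=\nu^*\OO(1)$. Then $R^i\nu_*\omega=0$ and $H^i(\omega\otimes L^j)=0$ for $i,j>0$, by the vanishing theorems of Grauert--Riemenschneider and Kawamata--Viehweg \cite[\S4.3]{La}. So Lemma~\ref{lem:points} applies to $\G=\nu_*(\omega\otimes L)$.

Cutting by preimages of general hyperplanes gives smooth irreducible varieties $W_m\supset W_{m-1}\supset\cdots\supset W_1$ with $\dim W_i=i$. Put $n_i(j)=h^0((\omega\otimes L^j)|_{W_i})$. For $i\geqslant2$ the restriction sequence gives
\begin{equation}\label{eq:difference}
n_i(j)-n_i(j-1)\leqslant n_{i-1}(j).
\end{equation}
The curve $W_1$ is birational to a curve of degree $\delta$, so its genus is at most $\binom{\delta-1}{2}$. By adjunction $\omega\otimes L^j$ has degree at most $\delta^2+j\delta$ on $W_1$. This degree is the intersection number of $\omega\otimes L^j$ with $L^{i-1}$ on $W_i$. As $L$ is nef, $n_i(j)=0$ for all $i$ when $j<-\delta$. Moreover $n_1(j)\leqslant\delta^2+(r+1)\delta+1$ for $j\leqslant r+1$. Summing \eqref{eq:difference} and using induction, we get
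\[n_i(j)\leqslant(\delta+r+2)^{i+1}\qquad\text{for }j\leqslant r+1.\]
One more use of \eqref{eq:difference} gives
\[h^0(\G(r))-h^0(\G)=n_m(r+1)-n_m(1)\leqslant r(\delta+r+2)^m.\qedhere\]
\end{proof}

\section{Hypersurface sections and realization}\label{sec:5}

On a variety of dimension $n$, the cone of a form $\OO(-d)\to\OO$ is built from two sheaves, one of which has size of order $d^n$. We replace $\OO$ by a vector bundle $\G$ for which $\G$ and $\G(-d)$ are both much smaller. Together with the previous sections this yields our main result.

\begin{prop}\label{prop:sections}
Let $Y\subseteq\PP$ be a closed subset of dimension $n\geqslant1$. There is a constant $C_Y$ such that, for all $d\geqslant1$, all $1\leqslant t\leqslant n$ and all $f_1,\ldots,f_t\in S_d$,
\[\sigma(Y\cap Z(f_1,\ldots,f_t))\leqslant C_Y\,d^{\,n-\lfloor n/(t+1)\rfloor}.\]
\end{prop}
\begin{proof}
Put $q=\lfloor n/(t+1)\rfloor$. Choose integers $a_1,\ldots,a_n$ in $\{0,d,\ldots,td\}$ so that each of these $t+1$ values occurs at least $q$ times. Multiplication of binary linear forms is a finite flat morphism $\tau\colon(\PP^1)^n\to\PP^n$ with $\tau^*\OO(1)=\OO(1,\ldots,1)$. Following \cite{ES}, consider the vector bundle
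\[\E=\tau_*\OO(a_1,\ldots,a_n)\]
of rank $n!$. The projection and K\"unneth formulas give
\[h^*(\E(j))=\prod_{l=1}^n|a_l+j+1|.\]
If $j=u-id$ with $0\leqslant i\leqslant t$, then at least $q$ of the factors equal $|u+1|$. Hence
\begin{equation}\label{eq:roots}
h^*(\E(u-id))\leqslant(|u|+1)^q\,(nd+|u|+1)^{n-q}.
\end{equation}

Give $Y$ the reduced structure. Fix a finite linear projection $\pi\colon Y\to\PP^n$ and a finite resolution of $\pi_*\OO_Y$ by finite sums of line bundles. These choices depend only on $Y$. Let $\G=\pi^*\E$. Then $h^*(\G(j))=h^*(\E(j)\otimes\pi_*\OO_Y)$. Tensoring the resolution with $\E$ and using \eqref{eq:roots}, we find a constant $C'$, depending only on $Y$, such that
\[\|\G(-id)\|\leqslant C'd^{\,n-q}\qquad\text{for }0\leqslant i\leqslant t.\]

Let $\F$ be the Koszul complex of $f_1,\ldots,f_t$ with coefficients in $\G$, viewed on $\PP$. Its term in degree $-i$ is a sum of $\binom ti$ copies of $\G(-id)$. So $\F$ is admissible and $\|\F\|\leqslant2^nC'd^{\,n-q}$. As $\G$ is locally free of positive rank on $Y$, the support of $\F$ is $Y\cap Z(f_1,\ldots,f_t)$.
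\end{proof}

Put
\[\varepsilon(c)=\begin{cases}
1&\text{if }c\leqslant2,\\
c-1&\text{if }c=3,\text{ or if }c\geqslant4\text{ and }\chr k=0,\\
c&\text{otherwise.}
\end{cases}\]
Combining Proposition~\ref{prop:transfer} with Propositions~\ref{prop:general}, \ref{prop:better} and \ref{prop:sections} gives the realization theorem with bounds.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}[\rm(a)]
\item There is a constant $C$, depending only on $r$, such that every closed subset $W\subseteq V_+(a)$ of type $(c,\delta)$ equals $V_+(b)$ for an object $b$ with
\[\ell_a(b)\leqslant C\delta^{\varepsilon(c)}.\]
\item Let $Y\subseteq V_+(a)$ be closed of dimension $n\geqslant1$. There is a constant $C_Y$ such that, for all $d\geqslant1$, $1\leqslant t\leqslant n$ and $f_1,\ldots,f_t\in S_d$, the set $Y\cap Z(f_1,\ldots,f_t)$ equals $V_+(b)$ for an object $b$ with
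\[\ell_a(b)\leqslant C_Y\,d^{\,n-\lfloor n/(t+1)\rfloor}.\]
For $t=1$ the exponent is $\lceil n/2\rceil$.\qed
\end{enumerate}
\end{thm}

\begin{remark}
An arbitrary closed subset of $V_+(a)$, with irreducible components of types $(c_i,\delta_i)$, is realized by a direct sum of length at most $C\sum_i\delta_i^{\varepsilon(c_i)}$. Part (b) applies to elements of $H$ of any degree $d\geqslant1$, since their $e$-th powers come from $S_d$.
\end{remark}

\section{Finite dimensional algebras}\label{sec:6}

We now apply Theorem~\ref{thm:main} to modules and prove the lower bounds. Let $\L$ be a finite dimensional $k$-algebra with radical $\rrad$, and let $H\to\HH^*(\L)$ be a homomorphism of graded $k$-algebras. We assume the condition \textbf{Fg}, that $\Ext^*_\L(\L/\rrad,\L/\rrad)$ is finitely generated over $H$. Put $\A=\bfD^b(\mod\L)$ and $X=V_+(\L/\rrad)$.

The following facts are used, see \cite[\S9]{BKSS} and \cite{EHSST}. Conditions (1) and (2) of Assumption~\ref{ass} hold. The variety $V(b)$ is the support of $\Hom^*_\A(b,\L/\rrad)$, and also that of $\Hom_\A^*(\L/\rrad,b)$. The set $V_+(b)$ is empty exactly when $b$ is a perfect complex. Finally, $\L$ has finite injective dimension over itself.

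For a closed subset $W\subseteq X$ let $m_\L(W)$ be the least dimension of a module $M$ with $V_+(M)=W$.

We begin with the lifting condition. The device of letting different classes act on different tensor factors is familiar from \cite{BC}.

\begin{prop}\label{prop:lift}
Condition \textup{(3)} of Assumption~\ref{ass} holds for every $a$ in $\A$.
\end{prop}
\begin{proof}
Let $P\to\L$ be a projective resolution of $\L$ as a bimodule. Represent the image of $x_i$ in $\HH^e(\L)$ by a chain map $\xi_i\colon P\to\Sigma^eP$. Form the complex
\[\tilde a=P\otimes_\L\cdots\otimes_\L P\otimes_\L a\]
with $r+1$ factors $P$, numbered from $0$ to $r$. As $P\to\L$ is a homotopy equivalence of complexes of right modules, $\tilde a\to a$ is a quasi-isomorphism. Let $x_i$ act on $\tilde a$ by $\xi_i$ on the $i$-th factor. These operators commute, because $e$ is even. So $\tilde a$ is a differential graded module over $S\otimes_k\L$, where the variables are given degree $e$. Applying the augmentation to all factors but the $i$-th shows that $x_i$ acts as $x_i\cdot1_a$ in the derived category.

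View $F$ in $\K$ as a differential graded $S$-module, by giving $(F^n)_j$ the degree $n+je$. Put $\Phi F=F\otimes_S\tilde a$. This is an exact functor. Its values are finite extensions of shifts of $a$, so they lie in $\A$. The twist $F(1)$ becomes the $e$-th shift of $F$, which provides $\theta$, and the required compatibility was shown above.
\end{proof}

This proof uses nothing about $\L$ beyond its being a $k$-algebra.

\begin{lem}\label{lem:module}
Let $a=\L/\rrad$. There is a constant $C$ such that $m_\L(W)\leqslant C\ell_a(W)$ for all closed $W\subseteq X$.
\end{lem}
\begin{proof}
Let $Q$ be a minimal projective resolution of $a$, and let $b$ be an object of length $N$. By forming mapping cones, $b$ is isomorphic to a complex $Q'$ of projectives whose underlying graded module is a sum of $N$ shifts $\Sigma^jQ$ with $|j|\leqslant w$. Its cohomology vanishes in degrees below $-w$. Let $M$ be the cokernel of $Q'^{\,-w-1}\to Q'^{\,-w}$. There is a triangle
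\[Q'^{\,>-w}\to b\to\Sigma^wM\to\]
whose first term is perfect, so $V_+(M)=V_+(b)$. Moreover
\[\dim M\leqslant\dim Q'^{\,-w}\leqslant N\max_{0\leqslant i\leqslant2w}\dim Q^{-i}.\qedhere\]
\end{proof}

The first lower bound is a version for $\L$ of Carlson's inequality \cite{Ca2}.

\begin{prop}\label{prop:linear}
There is a constant $C$ such that $\delta\leqslant C\dim M$ whenever $V_+(M)$ has type $(c,\delta)$.
\end{prop}
\begin{proof}
Choose $y_1,\ldots,y_{c-1}$ in $S_1$ whose zero set meets $V_+(M)$ in exactly $\delta$ points, and $y_0$ in $S_1$ vanishing at none of them. For $b$ in $\A$ and $y\in S_1$, let $b\kos y$ be the cone of $y\cdot1_b\colon b\to\Sigma^eb$. Then $V_+(b\kos y)=V_+(b)\cap Z(y)$ by \cite[Proposition 3.7]{BKSS}. So the variety of
\[b=(\cdots(M\kos y_1)\cdots)\kos y_{c-1}\]
consists of $\delta$ points, and $b\kos y_0$ is perfect.

The cohomology of $b\kos y_0$ lies in degrees at least $-(r+1)e$. A module of finite projective dimension has projective dimension at most the injective dimension $\gamma$ of $\L$. Hence
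\[\Hom_\A(b\kos y_0,\Sigma^i\L/\rrad)=0\qquad\text{for }i>i_0=(r+1)e+\gamma.\]
Put $E=\Hom^*_\A(b,\L/\rrad)$. It follows that $y_0\colon E^i\to E^{i+e}$ is bijective for $i\geqslant i_0$. Therefore $E'=\bigoplus_{i_0\leqslant i<i_0+e}E^i$ is a module over $k[x_0/y_0,\ldots,x_r/y_0]$, and its support is $V_+(b)$. Thus $\dim E'\geqslant\delta$.

On the other hand, $b$ is an iterated extension of at most $2^r\dim M$ objects $\Sigma^jL$ with $L$ simple and $j\geqslant0$. This gives
\[\dim E'\leqslant e\,2^r\dim M\cdot\max_{i<i_0+e}\dim\Ext^i_\L(\L/\rrad,\L/\rrad),\]
and $i_0$ does not depend on $M$.
\end{proof}

The second lower bound is a count of parameters. Let $\M_N$ be the affine variety of $\L$-module structures on $k^N$. Its dimension is at most $N^2\dim\L$.

\begin{lem}\label{lem:constructible}
The set $\{(M,z)\in\M_N\times\PP\mid z\in V_+(M)\}$ is constructible.
\end{lem}
\begin{proof}
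Let $\Spec B$ be an irreducible, affine, locally closed subvariety of $\M_N$. By Noetherian induction it suffices to show that the set is closed over a dense open subset of $\Spec B$.

Let $M_B$ be the tautological $\L\otimes_kB$-module. Each factor $\rrad^iM_B/\rrad^{i+1}M_B$ is a finite sum of modules $L\otimes_kJ$, where $L$ is a simple $\L$-module and $J$ is a finitely generated $B$-module. So \textbf{Fg} implies that $E=\Ext^*_\L(\L/\rrad,M_B)$ is finitely generated over $S\otimes_kB$. By generic freeness we may localize $B$ so that $E$ is flat over $B$, and we may also assume that $B$ is regular.

With $Q$ as in Lemma~\ref{lem:module}, $E$ is the cohomology of the complex $\Hom_\L(Q,M_B)$ of projective $B$-modules. The residue field $k(t)$ of a closed point $t$ has finite projective dimension over $B$. The K\"unneth spectral sequence therefore converges and yields an isomorphism of $S$-modules
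\[E\otimes_Bk(t)\simeq\Ext^*_\L(\L/\rrad,M_t).\]
Hence $V_+(M_t)$ is the fibre over $t$ of the support of $E$ in $\Spec B\times\PP$, and this support is closed.
\end{proof}

\begin{prop}\label{prop:parameters}
Let $Y\subseteq X$ be closed and irreducible of dimension $n\geqslant1$, and let $d\geqslant1$. For all $f$ in a dense open subset of $S_d$,
\[m_\L(Y\cap Z(f))^2\cdot\dim\L\geqslant\binom{d+n}{n}-1.\]
\end{prop}
\begin{proof}
Let $I$ be the ideal of $Y$, and let $P_d$ be the projective space of lines in $(S/I)_d$. By Noether normalization $\dim P_d\geqslant\binom{d+n}n-1$. By Lemma~\ref{lem:constructible} and Chevalley's theorem, the set
\[\Gamma_N=\{(M,[f])\in\M_N\times P_d\mid V_+(M)=Y\cap Z(f)\}\]
is constructible.

The projection $\Gamma_N\to\M_N$ has finite fibres. Indeed, $[f]$ is determined by the divisor of $f$ on the normalization of $Y$, and there are only finitely many effective divisors of given degree and support. So $\dim\Gamma_N\leqslant N^2\dim\L$. For each of the finitely many $N$ with $N^2\dim\L<\dim P_d$, the image of $\Gamma_N$ is thus not dense in $P_d$. A general $f$ avoids all these images.
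\end{proof}

Theorem~\ref{thm:main} and the results of this section combine to give the following.

\begin{thm}\label{thm:algebras}
Let $\L$ be a finite dimensional $k$-algebra satisfying \textup{\textbf{Fg}}.
\begin{enumerate}[\rm(a)]
\item There is a constant $C>0$ such that every closed $W\subseteq X$ of type $(c,\delta)$ satisfies
\[C^{-1}\delta\leqslant m_\L(W)\leqslant C\delta^{\varepsilon(c)}.\]
\item Let $Y\subseteq X$ be closed and irreducible of dimension $c\geqslant1$. There is a constant $C_Y>0$ such that for all $d\geqslant1$
\begin{align*}
m_\L(Y\cap Z(f))&\leqslant C_Y\,d^{\lceil c/2\rceil}&&\text{for every }f\in S_d,\\
m_\L(Y\cap Z(f))&\geqslant C_Y^{-1}d^{\,c/2}&&\text{for general }f\in S_d.
\end{align*}
\end{enumerate}
The upper and lower bounds have the same order in \textup{(a)} when $c\leqslant2$, and in \textup{(b)} when $c$ is even.\qed
\end{thm}

By Lemma~\ref{lem:module}, the exponents in Theorem~\ref{thm:main} are optimal in these cases too. Note that for general $f\in S_d$ the set $Y\cap Z(f)$ has type $(c,d\deg Y)$, by Bertini's theorem. Write $\deg W$ for the sum of the degrees of all irreducible components of $W$.

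\begin{cor}\label{cor:linear}
There is a constant $C$ with $m_\L(W)\leqslant C\deg W$ for all closed $W\subseteq X$ if and only if $\dim X\leqslant2$.
\end{cor}
\begin{proof}
If $\dim X\leqslant2$, each component of $W$ is a point, a curve, or one of the finitely many two-dimensional components of $X$. So the bound follows from Theorem~\ref{thm:algebras} (a) by taking direct sums. If $\dim X\geqslant3$, apply part (b) to a subvariety $Y$ of dimension $3$.
\end{proof}

\section{Group algebras}\label{sec:7}

For a finite group, the bound for hypersurface sections extends to every subvariety of codimension one. Let $\chr k=p>0$, let $G$ be a finite group of $p$-rank $s\geqslant2$, and let $H=H^*(G,k)$. The action of $H$ on $\bfD^b(\mod kG)$ factors through $\HH^*(kG)$, and \textbf{Fg} holds, see \cite{EHSST,SS}. Here $X=\Proj H$. By Quillen's theorem \cite{Q}, $X$ is the union of the images of the finite morphisms
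\[\rho_E\colon\Proj H^*(E,k)\to X,\]
where $E$ runs through the elementary abelian $p$-subgroups of $G$. In particular $\dim X=s-1$.

\begin{thm}\label{thm:groups}
There is a constant $C>0$ such that the following holds.
\begin{enumerate}[\rm(a)]
\item Every closed $W\subseteq X$ of type $(s-1,\delta)$ is the variety of a $kG$-module of dimension at most $C\delta^{\lfloor s/2\rfloor}$.
\item There are closed subsets $W\subseteq X$ of type $(s-1,\delta)$, with $\delta$ arbitrarily large, such that every module with variety $W$ has dimension at least $C^{-1}\delta^{(s-1)/2}$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) First let $G$ be elementary abelian. Then $X$ is $\PP^{s-1}$, embedded in $\PP$ by a Veronese map of some degree $u$. The subset $W$ is a hypersurface in $\PP^{s-1}$, with an equation of degree $d\leqslant\delta$. The $u$-th power of this equation comes from $S_d$. So Theorem~\ref{thm:algebras} (b) applies with $Y=X$, and $\lceil(s-1)/2\rceil=\lfloor s/2\rfloor$.

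For general $G$ we may assume that $W$ is irreducible. Then $W=\rho_E(W')$ for some $E$ and some irreducible $W'$ of dimension $s-2$. The degree of the map $W'\to W$ is bounded by the number of local generators of the direct image of the structure sheaf under $\rho_E$. So $\deg W'$ is at most a constant multiple of $\delta$. The rank of $E$ is $s$ or $s-1$, and in the second case $W'$ is the variety of the trivial module. In either case $W'$ is the variety of a $kE$-module $M$ of dimension $O(\delta^{\lfloor s/2\rfloor})$.

For every $kG$-module $N$ we have
\[\Ext^*_{kG}(kG\otimes_{kE}M,N)\simeq\Ext^*_{kE}(M,N).\]
The support in $X$ of the right hand side lies in $\rho_E(W')$, with equality for $N=k$. Hence $kG\otimes_{kE}M$ has variety $W$, and its dimension is $[G:E]\dim M$.

(b) Apply Theorem~\ref{thm:algebras} (b) to a component $Y$ of $X$ of dimension $s-1$.
\end{proof}

\begin{remark}
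Let $G$ be elementary abelian. By \cite{AS}, rank varieties agree with support varieties, up to raising the coordinates to the $p$-th power when $p$ is odd. This preserves dimensions and degrees of subvarieties. So Theorems~\ref{thm:algebras} and \ref{thm:groups} also bound the least dimension $d_V$ of a module with rank variety $V$, which is the invariant considered in \cite{LW}. By Corollary~\ref{cor:linear}, the ratio of $d_V$ to Carlson's lower bound stays bounded on equidimensional varieties exactly when $s\leqslant3$. For odd $s$, the exponent $(s-1)/2$ is the best possible for hypersurfaces.
\end{remark}

\end{document}
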